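# Berry's Phase and the Band of a Ferromagnetic Soliton at Fixed Spin

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the dispersion of a Bloch wall in a biaxial Heisenberg wire directly from the spin Hamiltonian, without path integrals or a large-spin expansion. Let $\sigma$ be the total spin in a cross section. For half-integer $\sigma$, zero field and arbitrary couplings, the band has exactly two lowest states. Their momenta differ by $\pi$ and their chiralities are opposite. For wide walls at fixed spin, we prove that the lowest energy at each crystal momentum converges to the minimum of the Landau-Lifshitz energy at the corresponding Berry phase. In zero field this minimum is found in closed form. In a hard-axis field, and for every ratio of the anisotropies, the band minima move continuously and strictly monotonically through a total momentum $2\pi\sigma$. They are half a zone apart at exactly $2\sigma$ fields. The soliton band thus measures the spin itself and not only its parity.

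## I. Introduction

The Berry phase of a spin leaves the classical equations of motion unchanged but can control the quantum dynamics. In small magnetic particles it forbids tunneling for half-integer spin [1], and it makes the tunnel splitting oscillate with a field along the hard axis [2].

Braun and Loss [3] found the corresponding effect for solitons in ferromagnetic wires. Walls of opposite chirality collect opposite phases as they move. For half-integer spin this halves the Brillouin zone and makes the chirality alternate between band minima. A hard-axis field interpolates between integer and half-integer behavior. Their derivation uses a large spin, a continuum limit, a dominant hard-axis anisotropy and a collective coordinate. For a general anisotropy ratio they argued only that the phase depends on the field.

Later work has followed two lines. Semiclassical treatments related chirality to momentum and included lattice pinning [4–6]. In particular, Galkina *et al.* [6] obtained the zero-field band for any anisotropy ratio by quantizing Walker's solution [7]. Kodama *et al.* [8] studied parity effects in chiral chains and anticipated that a field restores integer-spin behavior a number of times set by the spin. Microscopic soliton dispersions are available for spin-½ chains, from integrability [9] or from expansions about the Ising limit [10,11]. Finally, Yao and Oshikawa [12] showed that twisted boundary conditions produce an exact twofold degeneracy for half-integer spin.

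These results leave three questions open. A degeneracy does not tell us how many minima the band has, or whether they are chiral. Quantizing a chosen classical solution does not show that it describes the lowest quantum state, especially at small spin. And, to our knowledge, the field dependence has not been determined for a general anisotropy ratio, where no explicit wall profile is available. We answer all three for the Hamiltonian of Ref. [3].

Our main tool is an identification of the lattice translation operator, on all low-energy states, with the Berry phase of the magnetization profile. For classical and coherent-state configurations this relation is due to Haldane [13]. Our limit differs from Lieb's classical limit [14] in that the spin is fixed, as it is in rigorous spin-wave theory [15].

Section II defines the model. Section III treats arbitrary couplings in zero field. Section IV states the wide-wall limit, which is proved in Appendices A and B. Section V evaluates the band in zero field, and Sec. VI adds the hard-axis field. Section VII discusses consequences and limitations. We use "soliton" and "wall" as synonyms, and set $\hbar$ and the lattice constant to one.

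## II. Model

The wire consists of $N\ge3$ layers of $N_A$ spins $S$, and $\sigma=N_AS$. The bonds within a layer form a connected graph, and each spin is coupled to its copy in the next layer. The Hamiltonian is

$$
H=J\sum_{\langle ii'\rangle}\left(S^2-\mathbf S_i\cdot\mathbf S_{i'}\right)+\sum_i\left[K_z(S_i^z)^2-K_y(S_i^y)^2-hS_i^z\right], \tag{2.1}
$$

with $J,K_y,K_z>0$. The easy, medium and hard axes are $y$, $x$ and $z$.

To enforce a soliton without pinning it, we close the wire with a twist,

$$
\mathbf S_{j+N,r}=R_w\mathbf S_{j,r}. \tag{2.2}
$$

Here $j$ labels layers, $r$ labels spins in a layer, and $R_w$ is the rotation by $\pi$ about $w=x$ or $z$. Either choice reverses the easy axis. For $h\ne0$ we take $w=z$.

Let $T$ shift the state by one layer and apply $\exp[i\pi\sum_r(S-S_r^w)]$ to the layer that crosses the seam. Then $[T,H]=0$ and $T^{2N}=1$. The soliton dispersion $E_N(k)$ is the lowest energy in the sector $T=e^{-ik}$, with $k\in(\pi/N)\mathbb Z$ modulo $2\pi$. Since $H$ and $T$ are real in a suitable basis, $E_N(-k)=E_N(k)$. The origin of $k$ depends on $w$, so only momentum differences should be compared between the two twists.

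## III. Interference effects at arbitrary coupling

We take $h=0$ and $w=x$, and quantize along the easy axis. The ladder operators $L^\pm=S^x\mp iS^z$ have nonnegative matrix elements. The off-diagonal terms of $H$ are

- $-\frac J2(L_i^+L_{i'}^-+\text{h.c.})$ on ordinary bonds,
- $-\frac J2(L_i^+L_{i'}^++\text{h.c.})$ on seam bonds,
- $-\frac{K_z}4[(L_i^+)^2+\text{h.c.}]$ on sites.

All are nonpositive. The first kind connects all configurations with the same $\sum_i(S-S_i^y)$, and the second changes this number by two. Thus $H$ is irreducible in each eigenspace of
$$Y=(-1)^{\sum_i(S-S_i^y)}.$$
By the Perron-Frobenius theorem, these eigenspaces have unique ground states $\psi_e$ and $\psi_o$ with strictly positive amplitudes.

In this basis $e^{i\pi(S-S^x)}$ maps $|m\rangle$ to $|-m\rangle$. Hence $T$ is a permutation matrix, and

$$
YT=(-1)^{2\sigma}TY. \tag{3.1}
$$

This is the algebra of Ref. [12]. For half-integer $\sigma$ it makes the whole spectrum $\pi$-periodic in $k$.

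Positivity now fixes the minima. For integer $\sigma$, $T$ leaves $\psi_e$ and $\psi_o$ invariant. For half-integer $\sigma$ it interchanges them, so the ground space is spanned by $\psi_\pm=(\psi_e\pm\psi_o)/\sqrt2$, with $T=\pm1$. The operator $S_i^x$ has nonnegative elements and changes $Y$. Therefore

$$
\langle\psi_\pm|S_i^x|\psi_\pm\rangle=\pm\langle\psi_e|S_i^x|\psi_o\rangle,\qquad \langle\psi_e|S_i^x|\psi_o\rangle>0 . \tag{3.2}
$$

The sign of $S^x$ is the direction of the wall core, which distinguishes the two chiralities of a wall of given charge. We have shown:

**Result 1.** *Let $h=0$ and $w=x$, with arbitrary $N$, $S$ and couplings. For half-integer $\sigma$ there are exactly two ground states. They have momenta $0$ and $\pi$ and opposite, nonzero core magnetization. For integer $\sigma$, $E_N(k)>E_N(0)$ for all $k\neq0$.*

Only the signs of the couplings were used. The result therefore holds for a pinning superlattice of any strength, with the same anisotropy axes, if "layer" means one period and $\sigma$ is the total spin in that period.

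## IV. Relation to the Landau-Lifshitz energy

From now on $w=z$ and $S\ge1$. Define

$$
\kappa=1+\frac{K_z}{K_y},\qquad h_c=(2S-1)(K_y+K_z),\qquad c=\frac h{h_c},
$$
$$
\delta^2=\frac{JS}{(2S-1)K_y},\qquad E_0=2\sigma(2S-1)K_y\delta . \tag{4.1}
$$

We assume $|c|<1$. The quantities $\delta$ and $E_0$ are the width and energy of the zero-field wall. In a coherent state along the unit vector $\mathbf m$, the local terms of (2.1) have expectation $v_0+S(S-\frac12)K_yW(\mathbf m)$, where $v_0$ is a constant and

$$
W=m_x^2+\kappa(m_z-c)^2 . \tag{4.2}
$$

The zeros of $W$ are the two domains $\mathbf m_\pm=(0,\pm\sqrt{1-c^2},c)$.

Let $t=j/\delta$ and $\ell=N/\delta$. A *profile* is a unit vector field with locally square-integrable derivative and $\mathbf m(t+\ell)=R_z\mathbf m(t)$. Choose a normalized spinor $\zeta(t)$ along $\mathbf m(t)$ with $\zeta(t+\ell)=\rho\zeta(t)$, where $\rho=\mathrm{diag}(1,-1)$. The energy and Berry phase of the profile are

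$$
\mathcal E=\frac14\int_0^\ell\left(|\mathbf m'|^2+W\right)dt,\qquad \gamma=-i\int_0^\ell\langle\zeta|\zeta'\rangle\,dt \pmod{2\pi}. \tag{4.3}
$$

If the profile avoids the south pole,

$$
\gamma=\frac12\int_0^\ell\frac{m_xm_y'-m_ym_x'}{1+m_z}\,dt . \tag{4.4}
$$

**Result 2.** *Fix $S$, the cross section, $K_y$, $K_z$, $h$ and $\ell$. Let $N\to\infty$, with $J$ chosen so that $\delta=N/\ell$. Then, uniformly in $k$,*

$$
\frac{E_N(k)-NN_Av_0}{E_0}\longrightarrow\varepsilon_\ell(k)=\min\left\{\mathcal E[\mathbf m]:\ 2\sigma\gamma[\mathbf m]\equiv k \pmod{2\pi}\right\}. \tag{4.5}
$$

The minimum exists and is lower semicontinuous in $k$. Indeed, $\mathcal E$ is lower semicontinuous and $\gamma$ is continuous under weak convergence of profiles. Appendix B shows that $\varepsilon_\ell$ is also upper semicontinuous. Uniform convergence therefore follows from convergence along every sequence $k_N\to k$. The lower bound for such sequences is proved in Appendix A and the upper bound in Appendix B.

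## V. Dispersion in zero field

At $c=0$ we minimize $\mathcal E$ over all profiles with given $\gamma$. We use a bound of Bogomolny type, built from a tangent frame.

Let $\xi(t)$ be the parallel-transported spinor, so that $\xi(\ell)=e^{-i\gamma}\rho\,\xi(0)$, and set
$$\mathbf e=\left(\xi_1^2-\xi_2^2,\ i(\xi_1^2+\xi_2^2),\ -2\xi_1\xi_2\right).$$
The real and imaginary parts of $\mathbf e$ form a parallel orthonormal frame normal to $\mathbf m$. Hence

$$
\mathbf e'=-(\mathbf m'\cdot\mathbf e)\,\mathbf m,\qquad |\mathbf m'\cdot\mathbf e|=|\mathbf m'|,\qquad |e_a|^2=1-m_a^2,
$$

and $\mathbf e(\ell)=e^{-2i\gamma}(e_x,e_y,-e_z)|_{t=0}$.

With $D=\mathrm{diag}(1,0,\sqrt\kappa)$ we have $|D\mathbf e'|=|\mathbf m'|\sqrt W$. The curve $D\mathbf e(t)$ is at least as long as its chord, so

$$
\mathcal E\ge\frac12\int_0^\ell|D\mathbf e'|\,dt\ge\left[(1-m_x^2)\sin^2\gamma+\kappa(1-m_z^2)\cos^2\gamma\right]^{1/2}_{t=0}. \tag{5.1}
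$$

We may place the origin at a point where $W\le4\mathcal E/\ell$. Then
$$\mathcal E^2\ge\left[1+(\kappa-1)\cos^2\gamma\right](1-4\mathcal E/\ell).$$

As $\ell\to\infty$ this bound is attained by Walker's profile,
$$
\mathbf m=(\cos\varphi\ \mathrm{sech}\,gt,\ \tanh gt,\ \sin\varphi\ \mathrm{sech}\,gt),\qquad g^2=1+(\kappa-1)\sin^2\varphi .
$$
It has $\mathcal E=g$ and $\gamma=\pi/2-\varphi$. Letting its tails reach $\pm\hat y$ at $t=\pm\ell/2$ along the same semicircle leaves $\gamma$ unchanged and costs an exponentially small energy. It remains to minimize over the values of $\gamma$ with $2\sigma\gamma\equiv k$.

**Result 3.** *For $h=0$,*

$$
\lim_{\ell\to\infty}\varepsilon_\ell(k)=\left[1+\frac{K_z}{K_y}\sin^2\frac{d(k)}{2\sigma}\right]^{1/2}, \tag{5.2}
$$

*where $d(k)$ is the distance from $k$ to the set $\pm\pi\sigma+2\pi\mathbb Z$.*

The period is $\pi$ for half-integer $\sigma$ and $2\pi$ for integer $\sigma$. Near its minima the band has the Döring mass $4\sigma^2K_y/(K_zE_0)$, which gives the parabolas of Ref. [3]. The form (5.2) is the semiclassical one of Ref. [6]. What is new is that it is the limit of the true quantum spectrum, even for $S=1$. No state made of a wall together with spin waves or further solitons lies below it.

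## VI. Influence of a hard-axis field

### A. Wall configurations

Let $0\le c<1$ and consider half a wall,

$$
F[\mathbf m]=\int_0^\infty\left(|\mathbf m'|^2+W\right)dt,\qquad m_y(0)=0 . \tag{6.1}
$$

Finite $F$ forces $\mathbf m$ to approach one of the domains. A minimizer $\mathbf n$ exists by lower semicontinuity. We may take its components nonnegative, since passing to moduli does not raise $F$. With $u=n_z-c$ it obeys

$$
\mathbf n''=(n_x,0,\kappa u)-\mu\mathbf n,\qquad \mu=2W+\kappa cu,\qquad |\mathbf n'|^2=W, \tag{6.2}
$$

and $n_x'(0)=n_z'(0)=0$.

We call any finite-energy solution with these boundary conditions and nonnegative components *admissible*. Equation (6.2) then implies $n_y>0$ for $t>0$, and $n_z>0$ if $c>0$. Moreover, either $n_x>0$ everywhere, which is a chiral wall, or $n_x\equiv0$, which is the Néel wall through the north pole.

Let $\mathbf n$ be admissible and let $\mathbf m=\mathbf n+\mathbf v$ be a competitor with nonnegative components. Using (6.2) and $2\mathbf n\cdot\mathbf v=-|\mathbf v|^2$, we obtain the exact identity

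$$
F[\mathbf m]-F[\mathbf n]=\sum_aq_a(v_a),\qquad q_a(v)=\int_0^\infty\left[v'^2+(b_a-\mu)v^2\right]dt, \tag{6.3}
$$

where $(b_x,b_y,b_z)=(1,0,\kappa)$.

We use the standard ground-state substitution. If $f>0$ solves $-f''+(b_a-\mu)f=p\ge0$ with the boundary condition of component $a$, then
$$q_a(v)\ge\int\left\{f^2\left[(v/f)'\right]^2+(p/f)v^2\right\}dt .$$
It has three consequences.

- With $f=n_y$ and $p=0$, $q_y$ is strictly positive, because $v_y$ vanishes at infinity and $n_y$ does not.
- With $f=n_z$ and $p=\kappa c$, $q_z$ is strictly positive for $c>0$. For $c=0$ we use instead $q_z=q_x+(\kappa-1)\int v^2$.
- With $f=n_x$, $q_x\ge0$ for every chiral wall.

For the Néel wall, $q_x$ is the second variation of $F$ in the $x$ direction. Hence *an admissible solution minimizes $F$ if and only if $q_x\ge0$, and it is then the only minimizer up to the signs of $m_x$ and $m_y$.*

On the Néel wall, $W=\kappa u^2$ and $0<u\le1-c$. Equation (6.2) gives

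$$
-u''+(1-\mu)u=\left[1-\kappa(1-c^2)+2\kappa cu\right]u . \tag{6.4}
$$

If $\kappa(1-c^2)\le1$, the substitution $f=u$ gives $q_x\ge0$, so the Néel wall is the minimizer. If $\kappa(1-c)^2\ge1$, then $q_x(u)<0$, so the minimizer is chiral.

### B. Field dependence of the Berry phase

Reflecting the minimizer gives a full wall, with momentum

$$
P(c)=2\sigma\int_0^\infty\frac{A}{1+n_z}\,dt,\qquad A=n_xn_y'-n_yn_x' . \tag{6.5}
$$

The wall of opposite chirality has momentum $-P$. At $c=0$ the minimizer is $(\mathrm{sech}\,t,\tanh t,0)$, so $P(0)=\pi\sigma$. For the Néel wall $P=0$.

We need one estimate on tails. Suppose a profile stays within a small distance $\eta$ of a domain on some interval. There the integrand of (4.4) is a constant times $m_x'$, plus $O(\sqrt W|\mathbf m'|)$. Consequently

$$
|\text{contribution to }\gamma|\le C\,(\eta+\text{energy in the interval}). \tag{6.6}
$$

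Now let $c_i\to c$. Adjusting the tail of a minimizer shows that the minimal energies converge. By uniqueness, the minimizers converge weakly on bounded intervals, and their tails carry uniformly small energy. By (6.6), *$P$ is continuous.*

To prove monotonicity we need the shape of a chiral wall. Equation (6.2) yields

$$
A'=-n_xn_y,\qquad \left[(1-cn_z)n_y'+cn_yn_z'\right]'=-2Wn_y,
$$
$$
u''=\kappa u(1-cn_z)-2Wn_z . \tag{6.7}
$$

Integrating the first two relations from infinity shows that $A>0$ and that $n_y/(1-cn_z)$ increases. The third excludes a negative minimum of $u$, so $u\ge0$.

Introduce Mercator coordinates measured from the latitude of the domains,
$$
\mathbf m=(\mathrm{sech}\,r\cos\chi,\ \mathrm{sech}\,r\sin\chi,\ \tanh r),\qquad r=r_c+s,\qquad \tanh r_c=c .
$$
The three properties say that the wall is a graph $s(\chi)\ge0$ over $|\chi|<\pi/2$, along which $\sin\chi/\cosh s$ increases. With a dot for $d/d\chi$, the last property reads

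$$
\cosh s\cos\chi-\dot s\,\sinh s\sin\chi>0 . \tag{6.8}
$$

The wall is a geodesic of the Jacobi metric
$$W|d\mathbf m|^2=\mathrm{sech}^4(r_c+s)\,Q\,(ds^2+d\chi^2),$$
where $Q=\cos^2\chi+\lambda\sinh^2s$ and $\lambda=\kappa(1-c^2)$. The geodesic equation is

$$
\frac{\ddot s}{1+\dot s^2}=G_c\equiv-2\tanh(r_c+s)+\frac{\lambda\sinh s\cosh s+\dot s\sin\chi\cos\chi}{Q}. \tag{6.9}
$$

The derivative $\partial G_c/\partial\lambda$ equals the left side of (6.8) times $Q^{-2}\sinh s\cos\chi$, and is therefore nonnegative on the wall. Raising $c$ lowers $\lambda$ and raises $r_c$. Thus, if $s_1(\chi)$ is a chiral wall at $c_1$ and $c_2>c_1$,

$$
\frac{\ddot s_1}{1+\dot s_1^2}>G_{c_2}(\chi,s_1,\dot s_1). \tag{6.10}
$$

In the coordinates belonging to $c_2$, extend $s_1$ by the reflection $m_x\to-m_x$, and let $\mathcal D$ be the closed polar region $s\ge s_1(\chi)$. By (6.10), its boundary is strictly convex in the Jacobi metric of $c_2$, apart from two corners at the domains.

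Minimize $F$ at $c_2$ among half walls with values in $\mathcal D$, again with nonnegative components. The minimizer satisfies $|\mathbf n'|^2=W$, so it does not reach a corner at finite $t$. Together with its mirror image, it is a shortest path in $\mathcal D$ between the corners. Strict convexity implies that such a path is a geodesic and stays off the boundary. It is therefore admissible.

It also has $q_x\ge0$. This is automatic if it is chiral. Otherwise it follows because small, compactly supported variations remain in $\mathcal D$. By Sec. VI A, it is the unconstrained minimizer.

The wall at $c_2$ is thus either the Néel wall or a graph $s_2\ge s_1$. For a graph,

$$
P=\sigma\int_{-\pi/2}^{\pi/2}\left[1-\tanh(r_c+s)\right]d\chi . \tag{6.11}
$$

Hence $P(c_1)>0$ implies $P(c_2)<P(c_1)$. By continuity, $P$ cannot become positive again after it has vanished. It decreases strictly to zero at a single value $c_L$, and (6.4) gives
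$$1-\kappa^{-1/2}\le c_L\le(1-\kappa^{-1})^{1/2}.$$

### C. Position of the band minima

Let $\mathbf m$ minimize $\varepsilon_\ell(k)$ over $k$. A truncated wall shows that $4\mathcal E\le2F_{\min}+o(1)$ as $\ell\to\infty$.

Since $m_y$ is antiperiodic, we may assume $m_y(0)=0$. Each of the intervals $[-\ell/2,0]$ and $[0,\ell/2]$ contains a point within $O(\ell^{-1/2})$ of a domain, and so costs at least $F_{\min}-o(1)$. Along subsequences, both halves therefore converge locally to minimizers of $F$, and their tails carry vanishing energy.

The twist forces the two domains to be opposite. Continuity at $t=0$ forces the signs of $m_x$ to agree. By (6.6), $2\sigma\gamma\to\pm P$. Result 2 transfers this conclusion to the quantum ground states.

For negative fields, the rotation $Y$ maps $h$ to $-h$ and $T$ to $(-1)^{2\sigma}T$. We accordingly define $P(-h)=2\pi\sigma-P(h)$, and write $h_L=c_Lh_c$.

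**Result 4.** *For every $K_y,K_z>0$, the function $P(h)$ is continuous on $|h|<h_c$. It decreases strictly from $2\pi\sigma$ at $-h_L$ to $0$ at $h_L$, and is constant beyond these fields. Here*

$$
1-\sqrt{\frac{K_y}{K_y+K_z}}\ \le\ \frac{h_L}{h_c}\ \le\ \sqrt{\frac{K_z}{K_y+K_z}} . \tag{6.12}
$$

*In the limit $N\to\infty$ followed by $\ell\to\infty$, the ground-state momenta converge to $\pm P(h)$ modulo $2\pi$. These two minima are $\pi$ apart at exactly $2\sigma$ fields. They coincide at exactly $2\sigma-1$ fields with $|h|<h_L$.*

The two counts are the numbers of odd multiples of $\pi/2$ and of multiples of $\pi$ in $(0,2\pi\sigma)$.

## VII. Discussion and experimental implications

The parity effect of Ref. [3] is the value $P(0)=\pi\sigma$ of a function that can be followed over its whole range. The $2\sigma$ fields of Result 4 are symmetric about zero, so one of them lies at $h=0$ exactly when $\sigma$ is half-integer. A spin-1 chain has two such fields and a spin-$\frac32$ chain has three, whatever the anisotropies. Counting them determines $\sigma$ without a fit to material constants. They are the soliton counterpart of Garg's quenching fields [2].

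The linear field dependence found in Ref. [3] for $K_z\gg K_y$ corresponds to $s\equiv0$ in (6.11). In general it is an upper bound, $P\le\pi\sigma(1-c)$ for $c\ge0$. The interference ends at $h_L$, before the domains merge at $h_c$. For the YIG parameters of Ref. [3], $\kappa\approx10.5$ and $h_L/h_c$ lies between about $0.69$ and $0.95$.

The scope of the results should be kept in mind. Result 1 holds for every ring, but gives no bound on the bandwidth that is uniform in $N$. Results 2–4 take the wide-wall limit before the long-wire limit, and resolve energies on the scale $E_0$. They do not give the smaller gaps caused by chirality tunneling. At nonzero field, Result 4 concerns the separation of the minima; it does not assert $\pi$-periodicity of the whole band.

## Appendix A: Lower bound on the dispersion

Represent each spin $S$ by $2S$ spins ½ in their symmetric subspace. The wire then has $2\sigma$ strands $\alpha$ of Pauli vectors $\boldsymbol\tau_{j\alpha}$, with $\boldsymbol\tau_{j+N,\alpha}=R_z\boldsymbol\tau_{j\alpha}$, and $T=\prod_\alpha T_\alpha$.

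For two such spins, $\Pi=(1-\boldsymbol\tau\cdot\boldsymbol\tau')/4$ projects on the singlet, and $1-2\Pi$ exchanges them. The exchange energy is $J\sum_b\Pi_b$, where $b$ runs over pairs on neighboring sites. Constants $C$ do not depend on $N$, and $N=\ell\delta$.

Let $\psi$ be ground states in sectors $k_N\to k$, along a subsequence that realizes the lower limit of $\langle H\rangle/\delta$. This limit is finite by Appendix B. Since $J\propto\delta^2$ and the local terms are $O(\delta)$,

$$
\sum_b\|\Pi_b\psi\|^2=O(1/\delta). \tag{A1}
$$

### 1. Reduction to one profile

For smooth $\mathbf f$ with $\mathbf f(t+\ell)=R_z\mathbf f(t)$, define
$$M(\mathbf f)=\frac1{2\sigma\delta}\sum_{j,\alpha}\mathbf f(j/\delta)\cdot\boldsymbol\tau_{j\alpha}.$$
These operators are bounded. Their commutators with each other, with $T$, and with the local part of $H/\delta$ are $O(1/\delta)$. Their commutators with $\Pi_b$ vanish within a layer and are $O(\delta^{-2})$ otherwise. By Fourier representation, the same holds for smooth, compactly supported functions of $M$.

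Take finitely many such functions $\theta_i$, with narrow supports and $\sum_i\theta_i(M)^2=1$. Then

$$
\Big(\delta\sum_{i,b}\|\Pi_b\theta_i\psi\|^2\Big)^{1/2}\le\Big(\delta\sum_b\|\Pi_b\psi\|^2\Big)^{1/2}+O(1/\delta).
$$

For $X=H/\delta+C\ge0$ it follows that $\sum_i\langle\theta_i\psi|X|\theta_i\psi\rangle\le\langle X\rangle+o(1)$. Along a subsequence, some $\theta_i\psi$ therefore has a nonzero limiting norm and a normalized limiting energy no higher than that of $\psi$.

This state still satisfies $(T-e^{-ik})\theta_i\psi\to0$. It also retains any earlier localization, because all the commutators tend to zero. We repeat the step for a countable dense set of $\mathbf f$, with shrinking supports, and take a diagonal sequence.

The resulting states, again called $\psi$, satisfy (A1), have no higher limiting energy, and obey

$$
\|(T-e^{-ik})\psi\|\to0,\qquad \Big\|\Big(M(\mathbf f)-\int_0^\ell\mathbf f\cdot\mathbf m\,dt\Big)\psi\Big\|\to0 . \tag{A2}
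$$

Here $|\mathbf m|\le1$, because the limiting linear functional of $\mathbf f$ is bounded by $\int|\mathbf f|$.

### 2. The profile has unit length

The exchange of two spins in layers $j$ and $j'$, with $|j-j'|\le N/2$, is a product of $O(|j-j'|+1)$ elementary exchanges. Each is used at most twice. Telescoping, Cauchy-Schwarz and (A1) give
$$\langle\boldsymbol\tau_{j\alpha}\cdot\boldsymbol\tau_{j'\alpha'}\rangle\ge1-C(|j-j'|+1)/\delta .$$

Apply (A2) to test functions concentrated near two Lebesgue points $t,t'$ of $\mathbf m$. This gives $\mathbf m(t)\cdot\mathbf m(t')\ge1-C|t-t'|$. Hence $\mathbf m$ is continuous and $|\mathbf m|=1$.

Let $\nu_{j\alpha}=[1-\mathbf m(j/\delta)\cdot\boldsymbol\tau_{j\alpha}]/2$ project on a spin opposite to the profile. Approximating $\mathbf m$ uniformly by smooth $\mathbf f$ in (A2), we find

$$
\sum_{j,\alpha}\langle\nu_{j\alpha}\rangle=o(\delta). \tag{A3}
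$$

On average, each site is thus in the coherent state along $\mathbf m$. The local energy is $NN_Av_0+\frac{E_0}4\int W\,dt+o(\delta)$.

### 3. Exchange energy

Fix a strand, and let $\Pi_j$ act on its bond $(j,j+1)$. For a test function $\mathbf f$, the operator
$$\Delta_j=\mathbf f(j/\delta)\cdot(\boldsymbol\tau_{j+1}-\boldsymbol\tau_j)$$
anticommutes with $1-2\Pi_j$. Therefore $\Delta_j=\Pi_j\Delta_j+\Delta_j\Pi_j$, and
$$|\langle\Delta_j\rangle|\le2\|\Pi_j\psi\|\,\|\Pi_j\Delta_j\psi\| .$$

For two parallel spins, $\|\Pi\Delta|\mathbf m,\mathbf m\rangle\|^2=2|\mathbf f\times\mathbf m|^2$. By (A3) and the continuity of $\mathbf m$,
$$\delta^{-1}\sum_j\|\Pi_j\Delta_j\psi\|^2\le2\int|\mathbf f|^2dt+o(1).$$
Summation by parts gives $\sum_j\langle\Delta_j\rangle\to-\int\mathbf f'\cdot\mathbf m\,dt$. Applying Cauchy-Schwarz and taking the supremum over $\mathbf f$, we conclude that $\mathbf m'$ is square integrable and

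$$
\int_0^\ell|\mathbf m'|^2dt\le8\liminf\ \delta\sum_j\|\Pi_j\psi\|^2 . \tag{A4}
$$

The $(2S)^2$ pairs on a physical bond have equal expectations. The exchange energy is therefore at least
$$\frac{JS\sigma}{2\delta}\int|\mathbf m'|^2dt-o(\delta)=\frac{E_0}4\int|\mathbf m'|^2dt-o(\delta).$$
The total rescaled energy is at least $\mathcal E[\mathbf m]$.

### 4. Momentum

It remains to show that $2\sigma\gamma[\mathbf m]\equiv k$. Let $U(t)$ be the unitary matrix with columns $\zeta$ and $e^{i\pi t/\ell}(-\bar\zeta_2,\bar\zeta_1)$. It satisfies $U(t+\ell)=\rho U(t)$, and $U'$ is square integrable. On one strand put $U_j=U(j/\delta)$, $\mathcal U=\bigotimes_jU_j$ and $\phi=\mathcal U^\dagger\psi$. Then

$$
\mathcal U^\dagger T_\alpha\,\mathcal U=\exp\Big(\sum_ja_j\Big)T^0,\qquad e^{a_j}=U_j^\dagger U_{j-1},\qquad \sum_j\|a_j\|^2=O(1/\delta), \tag{A5}
$$

where $T^0$ is the untwisted shift.

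The rotated projectors differ from the untwisted projectors $\Pi_j^0$ by $O(\|a_{j+1}\|)$. Hence $\sum_j\|\Pi_j^0\phi\|^2=O(1/\delta)$. In the rotated frame $\nu_j$ projects on a down spin, and (A3) says that the number $\mathcal N$ of down spins has mean $o(\delta)$.

We claim that $\|(T^0-1)\phi\|\to0$. Choose a site $j_0$ with $\langle\nu_{j_0}\rangle\to0$. For $\eta>0$, let $\mathcal G$ be the set of configurations that have an up spin at $j_0$ and $\mathcal N\le\eta\delta$. Its probability tends to one.

Carrying the spin at $j_0$ once around the ring, by $N-1$ adjacent exchanges, shifts the configuration by one site. For a configuration in $\mathcal G$, at most $\eta\delta$ of these exchanges change anything. Each partial product of exchanges is a bijection of configurations, so Cauchy-Schwarz gives

$$
\|1_{\mathcal G}(T^0-1)\phi\|^2\le4\eta\delta\sum_j\|\Pi_j^0\phi\|^2\le C\eta . \tag{A6}
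$$

Since $T^0$ is unitary and $\|1_{\mathcal G}\phi\|\to1$, the part outside $\mathcal G$ is small as well. Letting $\eta\to0$ proves the claim.

Next write
$$\sum_ja_j=\sum_j\langle\uparrow|a_j|\uparrow\rangle+B .$$
The first sum tends to $-\int\langle\zeta|\zeta'\rangle\,dt=-i\gamma$.

The diagonal terms of $B$, and those that remove a down spin, contain $\nu_j$ as a right factor. On $\phi$ they have norm at most $C(\sum_j\|a_j\|^2)^{1/2}\langle\mathcal N\rangle^{1/2}$, which tends to zero. For the terms that create a down spin, the squared norm on $\phi$ differs from that of their adjoint by at most $\sum_j\|a_j\|^2$. Thus $B\phi\to0$, and $(e^B-1)\phi\to0$ because $B$ is anti-Hermitian.

We obtain $(T_\alpha-e^{-i\gamma})\psi\to0$ on every strand. Multiplying over the $2\sigma$ strands and comparing with (A2) gives $2\sigma\gamma\equiv k$. This proves the lower bound in (4.5).

## Appendix B: Trial states of definite momentum

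Start from a minimizer for $\varepsilon_\ell(k)$. Reparametrize it so that it pauses on two short intervals. This preserves $\gamma$ and changes $\mathcal E$ arbitrarily little.

On the first interval, insert if necessary a small excursion out and back along a geodesic. It encloses no area, and can be chosen to make the Fourier coefficient $\int_0^{2\ell}e^{i\pi t/\ell}\mathbf m\,dt$ nonzero. On the second interval, insert a small loop of variable signed area. Finally smooth the result.

For any $\eta>0$ this produces a compact family of smooth profiles with nonzero first Fourier coefficient and $\mathcal E\le\varepsilon_\ell(k)+\eta$. Their values of $2\sigma\gamma$ cover a neighborhood of $k$. This proves the upper semicontinuity used in Sec. IV.

For large $N$, choose a member with $2\sigma\gamma\equiv k_N$. Let $\Phi$ be the product of the spinors $\zeta_j=\zeta(j/\delta)$ on all strands. Then
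$$\langle H\rangle_\Phi=NN_Av_0+E_0\mathcal E+o(\delta).$$

The state $(H-\langle H\rangle_\Phi)\Phi$ consists of $O(N)$ orthogonal local excitations, each with amplitude $O(1)$. For the local terms this is immediate. For the exchange, a single flip has amplitude $O(J|\mathbf m_{j+1}+\mathbf m_{j-1}-2\mathbf m_j|)$, and a double flip has amplitude $O(J|\mathbf m_{j+1}-\mathbf m_j|^2)$. Therefore

$$
\|(H-\langle H\rangle_\Phi)\Phi\|=O(N^{1/2}). \tag{B1}
$$

The projection $\Phi_k$ on the sector $k_N$ satisfies

$$
\|\Phi_k\|^2=\frac1{2N}\sum_{n=-N+1}^Ne^{ik_Nn}\prod_{j=1}^N\langle\zeta_j|\zeta_{j-n}\rangle^{2\sigma}. \tag{B2}
$$

For $|n|\le N^{3/5}$, Taylor expansion of the logarithm gives, uniformly in $n$,
$$
\prod_j\langle\zeta_j|\zeta_{j-n}\rangle^{2\sigma}=\exp\Big[-2i\sigma\gamma n-\frac{\sigma n^2}{4\delta}\int_0^\ell|\mathbf m'|^2dt+o(1)\Big].
$$
The phase cancels $e^{ik_Nn}$, so these terms sum to at least $\sqrt N/C$ in real part.

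For the remaining $n$ we use $|\langle\zeta_j|\zeta_{j-n}\rangle|^2=1-|\mathbf m_j-\mathbf m_{j-n}|^2/4$. Parseval's identity and the nonzero Fourier coefficient give
$$\sum_j|\mathbf m_j-\mathbf m_{j-n}|^2\ge n^2/(CN).$$
These terms are exponentially small in $N^{1/5}$. Hence $\|\Phi_k\|^2\ge N^{-1/2}/C$.

The projection commutes with $H$. By (B1), the sector $k_N$ therefore contains an eigenvalue within $O(N^{3/4})=o(E_0)$ of $\langle H\rangle_\Phi$. Since $\eta$ is arbitrary, this proves the upper bound in (4.5).

## References

1. D. Loss, D. P. DiVincenzo, and G. Grinstein, Phys. Rev. Lett. **69**, 3232 (1992); J. von Delft and C. L. Henley, *ibid.* **69**, 3236 (1992).
2. A. Garg, Europhys. Lett. **22**, 205 (1993).
3. H.-B. Braun and D. Loss, Phys. Rev. B **53**, 3237 (1996), cond-mat/9601153.
4. J. Shibata and S. Takagi, cond-mat/9910060.
5. B. A. Ivanov and H.-J. Mikeska, cond-mat/0404014.
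6. E. G. Galkina, B. A. Ivanov, S. Savel'ev, and F. Nori, Phys. Rev. B **77**, 134425 (2008).
7. N. L. Schryer and L. R. Walker, J. Appl. Phys. **45**, 5406 (1974).
8. S. Kodama, A. Tanaka, and Y. Kato, arXiv:2209.04227.
9. J. D. Johnson, S. Krinsky, and B. M. McCoy, Phys. Rev. A **8**, 2526 (1973).
10. H.-B. Braun and D. Loss, Int. J. Mod. Phys. B **10**, 219 (1996); J. Kyriakidis and D. Loss, cond-mat/9803156.
11. N. Datta and T. Kennedy, math-ph/0208026.
12. Y. Yao and M. Oshikawa, arXiv:2010.09244.
13. F. D. M. Haldane, Phys. Rev. Lett. **57**, 1488 (1986).
14. E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).
15. M. Correggi, A. Giuliani, and R. Seiringer, Commun. Math. Phys. **339**, 279 (2015).
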